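# ANTISPECIAL REPRESENTATIONS AND FOLDED PATHS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Lusztig has characterized the antispecial representations of a Weyl group of type $B$ or $D$ as those whose symbol has the largest possible number of descents. We give a direct proof. Folding the lattice path of a symbol produces the arcs which define the corresponding new representation, and there is one arc for each descent.

## INTRODUCTION

**0.1.** Fix a Weyl group $W$ and a family $c$ of irreducible representations of $W$, see [L84, 4.2]. Write $Con_c$ for the set of constructible representations [L82] whose constituents lie in $c$. In [L19], Lusztig enlarged $Con_c$ to a basis $\mathbf B_c$ of the free abelian group on $c$; its members are the *new representations*. Exactly one bijection $E\mapsto[E]$ from $c$ to $\mathbf B_c$ makes every $E$ a constituent of $[E]$. Following [L26], we call $E$ *antispecial* if $[E]\in Con_c$, and we write $c^{as}$ for the set of such $E$.

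The main result of [L26] (Propositions 1.5 and 2.4 there) determines $c^{as}$ in types $B_n$ and $D_n$. In that paper one inclusion is proved by an induction through smaller families. The other comes from comparing cardinalities, using the enumeration of $Con_c$ in [LS25], the hook length formula and Segner's identity.

Here we compute $[E]$ directly from the symbol of $E$, which gives both inclusions at once. Once the definition of $\mathbf B_c$ is written in terms of arcs, no induction or enumeration is needed. The argument occupies 1.3–1.5 for type $B_n$, and §2 applies it to type $D_n$. In §3 we show that it also yields the existence and uniqueness of $E\mapsto[E]$. Thus the only inputs are the definition of $\mathbf B_c$ and the classical description of families and constructible representations by symbols.

The statements in [L26] need two small corrections. Repeated entries must be removed from a symbol row by row (1.1), and in type $D_n$ the number of descents must be $p(c)-1$ instead of $p(c)$ (2.1). For exceptional $W$ the sets $c^{as}$ are read off from tables in [L26, 3.1], and we add nothing to this.

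**0.2.** The folding in 1.3 is a known bijection between unrestricted paths and dispersed Dyck paths, see [KPT16, §2]. Arcs on the entries of a symbol go back to Lusztig's admissible involutions [L03, §22]. Leclerc and Miyachi [LM04] recover these from a different set of symbols, the standard ones. The closest precedent for 1.4 is [L19, 1.6–1.16], where the inverse of $E\mapsto[E]$ is given by a formula modulo 2 in the nesting depths of the arcs and is shown to be bijective by induction. The triangularity in 3.1 was stated in [L19, 0.5] and proved in [L20]. What we add is the observation that folding computes $E\mapsto[E]$ and turns descents into arcs.

## 1. Type $B_n$

**1.1.** For a sequence $\Lambda=(a_1,a_2,\dots)$ in $\mathbf N$, we call $a_1,a_3,\dots$ its *top row* and $a_2,a_4,\dots$ its *bottom row*. A *single* is an entry which occurs only once in $\Lambda$. For $n\ge1$, the set $Sym_n$ of *symbols* consists of the sequences of any odd length $2m+1$ which have strictly increasing rows, sum $n+m^2$, and at most one entry $0$.

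Let $\Lambda\in Sym_n$. Let $x_0<x_1<\dots<x_p$ be the singles in the top row and $y_1<\dots<y_p$ those in the bottom row. We define $S(\Lambda)$ to be the set of descents of

(a) $(x_0,y_1,x_1,\dots,y_p,x_p)$,

that is, the set of positions at which a term exceeds the next one.

In [L26, 1.1] the singles are listed in the order in which they occur in $\Lambda$. This agrees with (a) when no entry is repeated, which is the case to which the proof there is reduced. In general one must use (a). For example, the family of $B_3$ with entries $0,1,1,2,3$ has two constructible representations, and its symbols are
$$(0,1,1,2,3),\quad(0,1,1,3,2),\quad(1,0,2,1,3).$$
Only the second has a descent if the singles are listed in order of occurrence. With (a), the third gives $(2,0,3)$ and also has a descent.

**1.2.** Let $W$ be of type $B_n$. By [L84, 4.5], its irreducible representations are the $E_\Lambda$ with $\Lambda\in Sym_n$, and a family $c$ corresponds to the set $Sym_n(c)$ of all symbols with a given multiset of entries. Let $z_1<\dots<z_N$ be their singles, where $N=2p+1$, and put $p(c)=p$.

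Set $s_k=1$ if $z_k$ is in the top row of $\Lambda$, and $s_k=-1$ otherwise. This identifies $Sym_n(c)$ with the set of all sequences of $N$ signs with sum $1$. The special representation has signs $+,-,+,\dots,+$.

A *diagram* is a set $M$ of disjoint two-element subsets of $\{1,\dots,N\}$, called *arcs*, such that the points strictly between the ends of any arc form a union of arcs. Points belonging to no arc are *free*. Let $\langle M\rangle$ be the set of $\Lambda\in Sym_n(c)$ such that

(i) the two ends of each arc have opposite signs;

(ii) the free points, from left to right, have signs $+,-,+,\dots,+$.

Put $E_M=\bigoplus_{\Lambda\in\langle M\rangle}E_\Lambda$. It has $2^{|M|}$ constituents. We shall use the following descriptions.

(a) *$\mathbf B_c$ consists of the $E_M$, with $M$ any diagram.*

(b) *$Con_c$ consists of the $E_M$ with $|M|=p$.*

Statement (b) is the classical list of constructible representations, see [L03, §22] or [LM04, 4.1]. Diagrams with one free point are called 1-admissible involutions there.

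Statement (a) is the definition of $\mathbf B_c$ in different notation, as we now explain. In [L84] and [L19], a symbol is recorded by the set of singles whose row differs from their row in the special symbol. This set is a vector in the $\mathbf F_2$-space with basis $e_i=\{z_i,z_{i+1}\}$, $1\le i\le 2p$. A new representation is the sum of the irreducible representations in the span of the vectors $\sum_{i\in I}e_i$, $I\in B$, where $B$ belongs to the collection $S_{2p}$ of sets of intervals defined in [L19, 1.2].

Replace an interval $[a,b-1]$ by the arc $\{a,b\}$; its vector is $\{z_a,z_b\}$. The rule defining $S_{2p}$ becomes: start with no arcs, and repeatedly insert two adjacent points joined by an arc. This produces exactly the diagrams, since a shortest arc of a diagram joins adjacent points. The special symbol satisfies (i) and (ii), because the ends of an arc have opposite parity and the $j$-th free point has the parity of $j$. Reversing its signs on all possible sets of arcs gives $\langle M\rangle$, which is therefore the span in question.

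**1.3.** For $\Lambda\in Sym_n(c)$ we put
$$h_k=h_k(\Lambda)=-\tfrac12+s_1+\dots+s_k\qquad(0\le k\le N).$$
Thus $Sym_n(c)$ becomes the set of all paths from $-\frac12$ to $\frac12$ with $N$ steps $\pm1$. We fold the path at $0$, and label the $k$-th step by

- an opening bracket if $|h_k|>|h_{k-1}|$;
- a closing bracket if $|h_k|<|h_{k-1}|$;
- a dot if $|h_k|=|h_{k-1}|$, that is, if the step crosses $0$.

Then

(a) *among the first $k$ labels, the excess of opening over closing brackets is $|h_k|-\frac12$.*

This excess is never negative, and it vanishes at each dot and at the end. Words with this property are the same thing as diagrams: matching brackets are the arcs and dots are the free points. Let $M(\Lambda)$ be the resulting diagram. We show:

(b) *$\Lambda\mapsto M(\Lambda)$ is a bijection from $Sym_n(c)$ to the set of diagrams.*

A diagram $M$ prescribes every $|h_k|$ by (a). It also prescribes the sign of $h_k$, which starts negative and changes exactly at the free points. The sequence so prescribed has steps $\pm1$. It ends at $+\frac12$, since the number $N-2|M|$ of free points is odd. This proves (b).

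For example, $\Lambda=(2,0,3,1,4,6,5)$ has signs $-,-,+,+,+,+,-$. Its path is $-\frac12,-\frac32,-\frac52,-\frac32,-\frac12,\frac12,\frac32,\frac12$ and its word is $(\,(\,)\,)\bullet(\,)$.

**Proposition 1.4.** *For every $\Lambda\in Sym_n(c)$ we have $[E_\Lambda]=E_{M(\Lambda)}$.*

The path does not cross $0$ between the ends of an arc. These ends are therefore two steps on the same side of $0$, one going away from $0$ and one going towards it, so they have opposite signs. The crossings of $0$ go alternately up and down, beginning with up. Hence $\Lambda\in\langle M(\Lambda)\rangle$.

By 1.3(b) and 1.2(a), the map $E_\Lambda\mapsto E_{M(\Lambda)}$ sends $c$ onto $\mathbf B_c$, so it is a bijection. We have just seen that it has the property which characterizes $E\mapsto[E]$. This completes the proof.

**Proposition 1.5.** *We have $|S(\Lambda)|=|M(\Lambda)|$ for every $\Lambda\in Sym_n(c)$. Consequently $\Lambda\mapsto[E_\Lambda]$ is a bijection from $\{\Lambda\in Sym_n(c);|S(\Lambda)|=p(c)\}$ onto $Con_c$, and*
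$$c^{as}=\{E_\Lambda;\ \Lambda\in Sym_n(c),\ |S(\Lambda)|=p(c)\}.$$

The step belonging to $y_i$ is the $i$-th down step. It crosses $0$ if and only if it starts at $\frac12$, that is, if and only if exactly $i$ up steps precede it. This means that $x_{i-1}<y_i<x_i$. In that case the triple $(x_{i-1},y_i,x_i)$ has no descent. Otherwise it has exactly one, since $x_{i-1}<x_i$.

Summing over $i$, we find that $|S(\Lambda)|$ is the number of down steps which belong to arcs. Each arc has exactly one down step, as we saw in 1.4. Hence $|S(\Lambda)|=|M(\Lambda)|$. By 1.4 and 1.2(b), $[E_\Lambda]$ is constructible if and only if this number is $p$. This completes the proof.

## 2. Type $D_n$

**2.1.** For $n\ge2$, let $Sym'_n$ consist of the sequences in $\mathbf N$ of any even length $2m$ which have strictly increasing rows, sum $n+m^2-m$, at most one entry $0$, and at least one single, with the largest single in the bottom row.

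Let $x_0<\dots<x_{p-1}$ and $y_1<\dots<y_p$ be the singles in the top and bottom rows of $\Lambda\in Sym'_n$. We define $S(\Lambda)$ to be the set of descents of

(a) $(x_0,y_1,x_1,\dots,y_{p-1},x_{p-1},y_p)$.

As $y_p$ is the largest term, deleting it does not change the descents. In particular $|S(\Lambda)|\le p-1$, so the value $p$ in [L26, 2.3] has to be replaced by $p-1$. For example, the family $(0,1,2,3)$, $(1,0,2,3)$, $(0,2,1,3)$ of $D_4$ has $p=2$, and its symbols have $0,1,1$ descents.

**2.2.** Let $W$ be of type $D_n$. An irreducible representation attached to a symbol with equal rows is constructible and is a family by itself, so it is antispecial. The others are the $E_\Lambda$ with $\Lambda\in Sym'_n$. A family $c$ of these corresponds to the set $Sym'_n(c)$ of symbols with a given multiset of entries [L84, 4.6]. Let $z_1<\dots<z_{2p}$ be their singles and put $p(c)=p$.

Since $z_{2p}$ stays in the bottom row, the signs of $z_1,\dots,z_{2p-1}$ identify $Sym'_n(c)$ with the set of all sequences of $2p-1$ signs with sum $1$. For a diagram $M$ on $\{1,\dots,2p-1\}$ we define $E_M$ by conditions (i) and (ii) of 1.2. Then:

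(a) *$\mathbf B_c$ consists of all the $E_M$.*

(b) *$Con_c$ consists of the $E_M$ with $|M|=p-1$.*

Again (a) is the definition of $\mathbf B_c$, with the singles ordered as in [L26, §2]. The relevant collection $S_{2p-1}$ of [L19, 1.2] equals $S_{2p-2}$, so no arc involves $z_{2p}$.

For (b), the constructible representations are indexed by the diagrams on $\{1,\dots,2p\}$ with no free point. Each is the sum of the $E_\Lambda$, $\Lambda\in Sym'_n(c)$, which satisfy (i); see [L03, §22] or [LM04, 4.4]. Erasing the point $2p$ makes its partner the only free point, and turns this list into (b).

**Proposition 2.3.** *The map $\Lambda\mapsto[E_\Lambda]$ is a bijection from $\{\Lambda\in Sym'_n(c);|S(\Lambda)|=p(c)-1\}$ onto $Con_c$, and*
$$c^{as}=\{E_\Lambda;\ \Lambda\in Sym'_n(c),\ |S(\Lambda)|=p(c)-1\}.$$

When $y_p=z_{2p}$ is omitted, 2.1(a), 2.2(a) and 2.2(b) become 1.1(a), 1.2(a) and 1.2(b), with $p-1$ in place of $p$. Hence the argument of 1.3–1.5 applies without change.

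## 3. Complements

We use the notation of §1. Everything below holds in type $D_n$ with $p-1$ in place of $p$.

**3.1.** In 1.4 we used the existence and uniqueness of the bijection $E\mapsto[E]$, which the definition of $c^{as}$ presupposes. Both can be recovered from the paths. We show:

(a) *If $\Lambda'\in\langle M(\Lambda)\rangle$, then $|h_k(\Lambda')|\le|h_k(\Lambda)|$ for all $k$. Equality holds for all $k$ only if $\Lambda'=\Lambda$.*

Split the sum defining $h_k(\Lambda')$ according to $M(\Lambda)$. The initial $-\frac12$ and the free points together contribute $\pm\frac12$. Each arc contained in $\{1,\dots,k\}$ contributes $0$. By 1.3(a) there remain $|h_k(\Lambda)|-\frac12$ terms, each equal to $\pm1$. This gives the inequality. If equality always holds, then $M(\Lambda')=M(\Lambda)$, so $\Lambda'=\Lambda$ by 1.3(b). This proves (a).

Put $w(\Lambda)=\sum_k|h_k(\Lambda)|$. By (a) and the first paragraph of the proof of 1.4, $E_{M(\Lambda)}$ is the sum of $E_\Lambda$ and of certain $E_{\Lambda'}$ with $w(\Lambda')<w(\Lambda)$. So the $E_{M(\Lambda)}$ are distinct and form a $\mathbf Z$-basis, and $E_\Lambda\mapsto E_{M(\Lambda)}$ is a bijection with the required property.

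Any other such bijection has the form $E_\Lambda\mapsto E_{M(\sigma\Lambda)}$, where $\sigma$ is a permutation with $\Lambda\in\langle M(\sigma\Lambda)\rangle$ for all $\Lambda$. Then $w(\Lambda)\le w(\sigma\Lambda)$, with equality only if $\sigma\Lambda=\Lambda$. Summing over $\Lambda$ gives $\sigma=1$.

**3.2.** Propositions 1.4 and 1.5 interpret the number of descents of an arbitrary symbol:

(a) *$[E_\Lambda]$ is a sum of exactly $2^{|S(\Lambda)|}$ distinct irreducible representations.*

We also have:

(b) *If $E_{\Lambda'}$ is a constituent of $[E_\Lambda]$, then $|S(\Lambda')|\le|S(\Lambda)|$.*

Indeed, by 3.1(a) the path of $\Lambda'$ crosses $0$ at every step where the path of $\Lambda$ does, and the numbers of crossings are $N-2|S(\Lambda')|$ and $N-2|S(\Lambda)|$. When $[E_\Lambda]$ is not constructible, (b) gives $|S(\Lambda')|<p$, which is [L26, Proposition 1.3].

**3.3.** Joining the free point of a diagram with $p$ arcs to an extra point $2p+2$ gives a bijection onto the noncrossing perfect matchings of $2p+2$ points. Hence $|c^{as}|=|Con_c|$ is the Catalan number $\frac1{p+2}\binom{2p+2}{p+1}$, in agreement with [LS25] and [L26].

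## References

[KPT16] K. Kangro, M. Pourmoradnasseri and D. O. Theis, *Short note on the number of 1-ascents in dispersed Dyck paths*, arXiv:1603.01422.

[LM04] B. Leclerc and H. Miyachi, *Constructible characters and canonical bases*, arXiv:math/0303385, J. Algebra **277** (2004), 298–317.

[L82] G. Lusztig, *A class of irreducible representations of a Weyl group II*, Proc. Kon. Nederl. Akad. (A) **85** (1982), 219–226.

[L84] G. Lusztig, *Characters of reductive groups over a finite field*, Ann. Math. Studies 107, Princeton Univ. Press, 1984.

[L03] G. Lusztig, *Hecke algebras with unequal parameters*, CRM Monograph Ser. 18, Amer. Math. Soc., 2003.

[L19] G. Lusztig, *A new basis for the representation ring of a Weyl group*, arXiv:1805.03770, Represent. Theory **23** (2019), 439–461.

[L20] G. Lusztig, *The Grothendieck group of unipotent representations: a new basis*, arXiv:1907.01401, Represent. Theory **24** (2020), 178–209.

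[L26] G. Lusztig, *Antispecial representations of Weyl groups*, arXiv:2601.10856 (January 2026).

[LS25] G. Lusztig and E. Sommers, *Constructible representations and Catalan numbers*, arXiv:2403.02550, Pacific J. Math. **336** (2025), 339–349.
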